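\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\RAN}{2\text{-}\mathrm{RAN}}
\newcommand{\INC}{\mathrm{INC}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\BS}{\mathrm{B}\Sigma_2}
\newcommand{\res}{{\restriction}}
\newcommand{\Ex}{\mathbb{E}}

\title{On $2$-randomness and first-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order consequences of the existence of $2$-random sets over $\RCA$. They are axiomatised by $\Sigma_1$-induction together with sentences $\INC_1,\INC_2,\dots$, where $\INC_k$ says that one can build an incompressible string while meeting $k$ successive requests for more bits. Each of these sentences is strictly stronger than the previous one. The resulting theory, although contained in $\BS$, has no axiomatisation of bounded quantifier complexity.
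\end{abstract}

\maketitle

\section{Introduction}

A set existence principle can be measured by the sets it produces, or by the facts about numbers it allows us to prove. The second measure is its \emph{first-order part}: the set of sentences of first-order arithmetic which follow from it over $\RCA$. This is often a level of the induction or bounding hierarchy. By a theorem of Harrington it is $\IS$ for weak K\"onig's lemma, and hence for the existence of Martin-L\"of random sets; see Simpson \cite{simpson}. Recently it was shown to be $\BS$ for Ramsey's theorem for pairs and two colours, by Hwang, and for the tree pigeonhole principle, by Patey; see \cite{patey}.

The principle $\RAN$, which says that relative to every set there is a $2$-random set, has resisted such a classification. It arises in measure theory, as shown by Avigad, Dean and Rute \cite{adr}, and it implies the rainbow Ramsey theorem for pairs \cite{csima-mileti,conidis-slaman}. Conidis and Slaman \cite{conidis-slaman} proved that its first-order part is contained in $\BS$ and contains the cardinality scheme for $\Sigma_2$-formulas, so that it is stronger than $\IS$. They left open what it is. Slaman and Haken \cite{haken} showed that it is strictly weaker than $\BS$. The best upper bound we know of is due to Belanger, Chong, Wang, Wong and Yang \cite{bcwwy}: it is $\IS$ with the weak pigeonhole principle, which forbids $\Sigma_2$-definable injections from $2x$ into $x$ for $x>0$.

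We solve this problem using an idea of Kuyper \cite{kuyper}. He analysed proofs in intuitionistic reverse mathematics by making their contractions explicit: a proof calls on its hypothesis only a fixed number of times, and should therefore yield a reduction to a composition of that many copies of the hypothesis.\footnote{Uftring \cite{uftring} has given counterexamples to the theorems of \cite{kuyper} as they are stated there. We use none of those theorems, and prove the extraction result we need directly.} We apply this to the hypothesis that a random set has arbitrarily long incompressible initial segments. Composing $k$ calls to it gives a game in which, $k$ times in a row, one player names a length and the other extends the current string to an incompressible string of at least that length. Let $\INC_k$ say that the second player wins, for some incompressibility constant. Our first theorem says that, for every first-order sentence $\phi$, the following are equivalent:
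\begin{enumerate}
\item $\RCA+\RAN$ proves $\phi$.
\item There is a $k \in \omega$ such that $\IS+\INC_k$ proves $\phi$.
\end{enumerate}

The known bounds suggest that these sentences should collapse to a single pigeonhole principle. Our second theorem shows that they do not:
\begin{enumerate}
\item For every $k \geq 1$, $\IS+\INC_k$ does not prove $\INC_{k+1}$.
\item There is no $n$ for which the first-order part of $\RAN$ can be axiomatised by $\Pi_n$-sentences.
\item The class of countable models of $\IS$ which can be expanded to a model of $\RCA+\RAN$ is $\boldsymbol{\Sigma}^1_1$-complete.
\end{enumerate}
Thus, every additional call to a random set proves new facts about numbers. In particular, none of the bounds above is exact, and neither is any other cardinality, pigeonhole, bounding or induction scheme for formulas of a fixed complexity. We do not determine the first-order part of the rainbow Ramsey theorem.

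We proceed as follows. Section \ref{sec-def} defines $\RAN$ and $\INC_k$. In section \ref{sec-chains} we show that a chain of incompressible strings is all that is needed to obtain a model of $\RAN$, and in section \ref{sec-proofs} we count the calls a proof makes to such a chain, which gives the first theorem. Section \ref{sec-var} contains the probabilistic lemma behind the second theorem. We use it in section \ref{sec-trees} to turn trees into models of arithmetic, and in section \ref{sec-back} we recover the rank of a tree from its model. The last section deduces the second theorem.

We write $\omega$ for the standard natural numbers. Numbers are identified with binary strings in the usual way, $2^n$ also denotes the set of strings of length $n$, and the \emph{measure} of $S \subseteq 2^n$ is $|S|/2^n$. For models of arithmetic our reference is Kaye \cite{kaye}, and for the sequent calculus it is Buss \cite{buss}.

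\section{$\RAN$ and $\INC_k$}\label{sec-def}

We use the formalisation of $2$-randomness by $\Sigma^0_2$-classes from \cite{adr,nies-shafer}, which does not require the Turing jump to exist.

\begin{defi}
In $\RCA$, a \emph{test relative to $Z$} is a $Z$-computable family of binary trees $B_{j,i}$ such that, for all $j$ and $i$, we have $B_{j,i} \subseteq B_{j,i+1}$ and some level of $B_{j,i}$ has measure at most $2^{-j}$. A set $Y$ \emph{fails} the test if for every $j$ there is an $i$ such that $Y$ is a path through $B_{j,i}$. It is \emph{$2$-random relative to $Z$} if it fails no such test. $\RAN$ is the statement that for every $Z$ some set is $2$-random relative to $Z$.
\end{defi}

Fix the universal machine given by $U^Z(0^i1\rho)=\Phi^Z_i(\rho)$. A string $\sigma$ is \emph{$a$-incompressible relative to $Z$} if there is no $\rho$ with $U^Z(\rho)=\sigma$ and $|\rho|+a<|\sigma|$. This is a $\Pi_1(Z)$-property. Provably in $\IS(Z)$, the strings of a given length which lack it form a finite set of measure less than $2^{-a}$.

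The next characterisation is due to Miller \cite{miller} and Nies, Stephan and Terwijn \cite{nst}. Nies and Shafer showed that it needs no extra induction.

\begin{thm}{\rm (\cite{nies-shafer})}\label{thm-ns}
$\RCA$ proves that $Y$ is $2$-random relative to $Z$ if and only if, for some $a$, infinitely many initial segments of $Y$ are $a$-incompressible relative to $Z$.
\end{thm}

\begin{defi}
For $1 \leq k \in \omega$, let $\INC_k(Z)$ be the formula
\[\exists a\, \forall n_1 \exists \sigma_1 \dots \forall n_k \exists \sigma_k\, \psi,\]
where $\psi$ says that $\sigma_1 \subseteq \dots \subseteq \sigma_k$, and that each $\sigma_i$ has length at least $n_i$ and is $a$-incompressible relative to $Z$. When $Z$ is empty we omit it, and regard $\INC_k$ as a first-order sentence.
\end{defi}

We think of $\INC_k$ as a game with $k$ rounds, in which the $n_i$ are \emph{requests} and the $\sigma_i$ are \emph{answers}. As in a composition of Weihrauch problems, each request may depend on the earlier answers. By counting, $\IS$ proves $\INC_1$.

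To show that strings are compressible, we will always use the following lemma.

\begin{defi}
A \emph{cover relative to $Z$} is a $Z$-computable family of sets $S_{j,n} \subseteq 2^n$ such that $S_{j,n}$ has measure at most $4^{-j}$.
\end{defi}

\begin{lem}\label{lem-cover}
For every program there is a $c \in \omega$ such that $\IS(Z)$ proves the following. If the program computes a cover from the oracle $Z$ and a number $e$, and $j>a+e+c$, then no member of any $S_{j,n}$ is $a$-incompressible relative to $Z$.
\end{lem}
\begin{proof}
Let $\Phi_i^Z$, on input $1^e01^j0\pi$, put $n=|\pi|+2j$ and output the member of $S_{j,n}$ whose position is given in binary by $\pi$. Since $|S_{j,n}| \leq 2^{n-2j}$, every member has a $U^Z$-description of length $n-j+e+i+3$. Take $c=i+3$.
\end{proof}

By using a universal program, we can also apply this to covers with a nonstandard index.

\section{From chains to models of $\RAN$}\label{sec-chains}

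In this section we show that adding a $2$-random set to a model only requires finding its initial segments. Induction and the relativised instances of $\RAN$ then follow automatically.

\begin{defi}
Let $(K,A)$ be a model of $\IS(A)$. An \emph{incompressible chain} in $(K,A)$ is a set of strings of $K$, not necessarily definable, which is linearly ordered by $\subseteq$, whose lengths are unbounded in $K$, and whose members are all $a$-incompressible relative to $A$ for a single $a \in K$.
\end{defi}

The union of such a chain is a set $Y \subseteq K$ with $Y \res n \in K$ for all $n \in K$. By Lemma \ref{lem-cover}, it has the following property.
\begin{equation}\tag{$*$}\label{eq-escape}
\parbox{0.8\textwidth}{For every cover relative to $A$ there is a $j$ such that $Y \res n \notin S_{j,n}$ for unboundedly many $n$.}
\end{equation}
The next proof is a version of the classical argument that $2$-random sets are generalised low.

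\begin{lem}\label{lem-ind}
If $Y$ is the union of an incompressible chain in $(K,A)$, then $K$ satisfies $\IS(A \oplus Y)$.
\end{lem}
\begin{proof}
Let $\phi(x)=\exists y\, \psi(x,y)$, where $\psi$ is a bounded formula in $A$ and $Y$ with parameters. Fix a term $t(x,y)$ bounding all arguments of $Y$ in $\psi$. Let $\theta(x,\sigma)$ say that, for some $y \leq |\sigma|$ with $t(x,y)<|\sigma|$, the formula $\psi(x,y)$ holds with $\sigma$ in place of $Y$. Then $\theta$ is $\Delta_1(A)$, it persists when $\sigma$ is extended, and $\phi(x)$ is equivalent to $\exists n\, \theta(x,Y \res n)$.

Fix $u \in K$. Let $g(\sigma)$ be the number of $x<u$ with $\theta(x,\sigma)$, and let $G(n)$ be the average of $g$ over $2^n$. Then $G$ is non-decreasing and bounded by $u$. Let $m(j,n)$ be the least $m$ with $\lfloor 4^jG(m) \rfloor=\lfloor 4^jG(n) \rfloor$, and put
\[S_{j,n}=\{\sigma \in 2^n : g(\sigma)>g(\sigma \res m(j,n))\}.\]
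This set has measure at most $G(n)-G(m(j,n))<4^{-j}$, so we have defined a cover. Take $j$ as in \eqref{eq-escape}. By $\IS(A)$ the numbers $\lfloor 4^jG(n) \rfloor$ attain a maximum, so $m(j,n)$ has a constant value $m$ for all large $n$. Hence $g(Y \res n)=g(Y \res m)$ for unboundedly many $n$. It follows that, for $x<u$, the formula $\phi(x)$ is equivalent to $\theta(x,Y \res m)$, for which we have induction.
\end{proof}

We also need the easy half of van Lambalgen's theorem.

\begin{lem}\label{lem-vl}
$\RCA$ proves that, if $Y_0 \oplus Y_1$ is $2$-random relative to $Z$, then $Y_1$ is $2$-random relative to $Z \oplus Y_0$ and $Y_0$ is $2$-random relative to $Z \oplus Y_1$.
\end{lem}
\begin{proof}
The two claims have the same proof. Suppose that $Y_1$ fails a test $(B_{j,i})$, computed by some program from $Z \oplus Y_0$. We define a cover relative to $Z$.

Split a string of length $n$ into its even part $\rho$ and its odd part $\pi$. Run the program for $n$ steps on each relevant input with oracle $Z \oplus \rho$, discarding computations which ask for a bit beyond the end of $\rho$. Call a pair $(i,l)$ with $i \leq n$ and $l \leq |\pi|$ \emph{certified} if this determines level $l$ of $B_{2j,i}$, and that level has measure at most $4^{-j}$. If there are certified pairs, take the one with the largest $i$ and then the least $l$, and put the string into $S_{j,n}$ if $\pi \res l$ belongs to that level. For each $\rho$ this selects a proportion of at most $4^{-j}$ of the strings $\pi$, so we obtain a cover.

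Fix $j$, and take $i_0$ such that $Y_1$ is a path through $B_{2j,i}$ for all $i \geq i_0$. Some pair $(i_0,l)$ is certified along $Y_0$ for all large $n$. Thus $(Y_0 \oplus Y_1) \res n \in S_{j,n}$ for all large $n$. As $j$ was arbitrary, this contradicts Theorem \ref{thm-ns} and Lemma \ref{lem-cover}.
\end{proof}

\begin{thm}\label{thm-chain}
Let $(K,A)$ be a model of $\IS(A)$. The following are equivalent:
\begin{enumerate}
\item There is a model $(K,\mathcal X)$ of $\RCA+\RAN$ with $A \in \mathcal X$.
\item There is an incompressible chain in $(K,A)$.
\end{enumerate}
\end{thm}
\begin{proof}
That (1) implies (2) is immediate from Theorem \ref{thm-ns}. Conversely, let $Y$ be the union of an incompressible chain. By Lemma \ref{lem-ind} the $\Delta_1(A \oplus Y)$-definable sets form a model of $\RCA$, and by Theorem \ref{thm-ns} the set $Y$ is $2$-random relative to $A$ in this model.

Put $A_0=A$ and $Y_0=Y$. For $s \in \omega$, write $Y_s=X_s \oplus Y_{s+1}$ and put $A_{s+1}=A_s \oplus X_s$. By Lemma \ref{lem-vl} and external induction on $s$, both $Y_s$ and $X_s$ are $2$-random relative to $A_s$. So we can let $\mathcal X$ consist of the sets which are $\Delta_1$-definable from some $A_s$.
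\end{proof}

\section{From proofs to compositions}\label{sec-proofs}

We now count how often a proof asks for a longer member of the chain. The following is our first main result, stated with a set parameter so that it describes all $\Pi^1_1$-consequences.

\begin{thm}\label{thm-main-1}
Let $\phi(Z)$ be an arithmetical formula with no free variable other than $Z$. The following are equivalent:
\begin{enumerate}
\item $\RCA+\RAN$ proves $\forall Z\, \phi(Z)$.
\item There is a $k \in \omega$ such that $\IS(Z)+\INC_k(Z)$ proves $\phi(Z)$.
\end{enumerate}
In particular, the first-order part of $\RAN$ is axiomatised by $\IS+\{\INC_k : k \geq 1\}$.
\end{thm}
\begin{proof}
By Theorem \ref{thm-ns}, $\RCA+\RAN$ proves each $\INC_k(Z)$: answer all requests by initial segments of one $2$-random set. So (2) implies (1).

Assume (1). Add a constant $a$ and a unary predicate $P$ to the language of $\IS(Z)$. Let $\chi(\sigma,\tau)$ say that $\sigma$ and $\tau$ are comparable and that $\sigma$ is $a$-incompressible relative to $Z$, and consider
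\[H_1 = \forall n \exists \sigma (|\sigma| \geq n \wedge P\sigma), \qquad H_2 = \forall \sigma \forall \tau (P\sigma \to (P\tau \to \chi(\sigma,\tau))).\]
We treat equality as an ordinary relation symbol, and count the equality axioms for the symbols other than $P$ among the axioms of $\IS(Z)$. In a structure satisfying $\IS(Z)+H_1+H_2$, the equality classes which meet $P$ form an incompressible chain. So $\phi$ holds there, by Theorem \ref{thm-chain} and (1).

By completeness and cut elimination, there is a cut-free proof in the classical sequent calculus of $\Gamma,H_1,H_2 \vdash \phi$, for a finite set $\Gamma$ of axioms of $\IS(Z)$. We may assume that initial sequents are atomic and that different inferences have different eigenvariables. By a \emph{call} we mean an $(\exists L)$ inference whose principal formula is an instance $\exists \sigma(|\sigma| \geq t \wedge P\sigma)$ of $H_1$. Because of contraction, a branch may contain several calls. Let $k \geq 1$ bound their number on every branch.

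Suppose that $(K,A)$ satisfies $\IS(A)+\INC_k(A)+\neg\phi(A)$. Interpret $a$ by a witness for $\INC_k(A)$, and fix a winning strategy. We walk upwards through the proof while playing the game. After $m$ calls, with eigenvariables $y_1,\dots,y_m$, we will have played $m$ rounds. We will also have an assignment which sends $y_1,\dots,y_m$ to the answers given so far, and the current sequent will satisfy the following conditions.
\begin{enumerate}[(a)]
\item The formulas without $P$ in the antecedent are true, and those in the succedent are false.
\item If $Pt'$ or $|t'| \geq t \wedge Pt'$ is in the antecedent, then the term $t'$ is one of $y_1,\dots,y_m$, and in the second case $|t'| \geq t$ is true.
\item If $Pt' \to \chi(t,t')$ is in the antecedent, then $t$ is one of $y_1,\dots,y_m$.
\item If $Pt$ is in the succedent, then $t$ is not one of $y_1,\dots,y_m$.
\end{enumerate}
These conditions hold for the end-sequent. They are preserved by the structural rules, and by $(\forall L)$ and $(\wedge L)$ applied to formulas containing $P$. If the principal formula does not contain $P$, we choose a premise, and a value for the eigenvariable if there is one, as in the usual soundness proof. By the subformula property only two cases remain.

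At a call, we use the value of $t$ as the next request and assign the answer of the strategy to the eigenvariable $y_{m+1}$. This variable does not occur in the lower sequent, so (d) remains true.

At an $({\to}L)$ inference with principal formula $Pt \to \psi$, we move to the left premise if $t$ is not one of $y_1,\dots,y_m$, and to the right premise otherwise. If this puts an instance of $\chi$ into the antecedent, then by (c) both of its arguments are among $y_1,\dots,y_m$. That instance is true because the strategy is winning.

We eventually reach an initial sequent, which contradicts either (a), or (b) and (d). This proves (2). For the last claim, substitute the empty set for $Z$.
\end{proof}

\begin{rem}
By work of Svenonius \cite{svenonius} and Vaught \cite{vaught}, the first-order consequences of any $\Sigma^1_1$-sentence are given by the finite approximations to some game. In general that game builds a full diagram for the new predicates. Here, by section \ref{sec-chains}, it only has to supply more bits, and this is what allows us to analyse it.
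\end{rem}

\section{Random variables}\label{sec-var}

Our models will consist of random variables over a fixed ground model, in the spirit of Kraj\'\i\v{c}ek \cite{krajicek}. For the ground model we use the classical construction of Paris and Kirby \cite{paris-kirby}.

Fix a countable nonstandard model $N$ of true arithmetic and a nonstandard $e \in N$. Let $M$ be the set of elements which are $\Sigma_2$-definable in $N$ from $e$. Then $M$ is a $\Sigma_2$-elementary substructure of $N$; see \cite[chapter 10]{kaye}. Hence $M$ satisfies all true $\Pi_3$-sentences, and in particular $\IS$. We call a set or function \emph{$M$-finite} if it is coded by an element of $M$.

\begin{lem}\label{lem-limit}
For every $w \in M$ there are a standard primitive recursive function $f$ and an $m \in M$ such that $M \models \forall n \geq m\, (f(e,n)=w)$.
\end{lem}
\begin{proof}
Let $w$ be defined by $\exists y \forall z\, \theta(x,y,z,e)$, with $\theta$ bounded. Let $f(e,n)$ be the first coordinate of the least pair $\langle x,y \rangle \leq n$ with $\forall z \leq n\, \theta(x,y,z,e)$, and $0$ if there is none. In $N$ this function is eventually equal to $w$. That is a $\Sigma_2$-statement about $e$ and $w$, so it holds in $M$.
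\end{proof}

A \emph{space} is a non-empty $M$-finite set $\Omega$ with the uniform probability $\Pr$. An \emph{event} is an $M$-finite subset of $\Omega$, and a \emph{variable} is an $M$-finite function on $\Omega$. An event is \emph{negligible} if its probability is infinitesimal, i.e.\ below $1/n$ for every positive $n \in \omega$.

\begin{defi}
Let $b \in M$ be nonstandard. A \emph{$b$-list} is an $M$-finite set $Q$ of pairs such that, for some $n \in \omega$, every section $\{x : (v,x) \in Q\}$ has at most $2^{nb}$ elements. A variable $X$ is \emph{$b$-free over} a variable $V$ if the event $(V,X) \in Q$ is negligible for every $b$-list $Q$.

A variable $\tau \colon \Omega \to 2^\ell$ is \emph{diffuse} if the event $\tau \in W$ is negligible for every $M$-finite $W \subseteq 2^\ell$ of infinitesimal measure.
\end{defi}

Informally, $X$ is $b$-free over $V$ if it contains far more than $b$ bits which cannot be learnt from $V$. Let $p(X|V)$ be the variable whose value, at a point where $X=x$ and $V=v$, is $\Pr(X=x \mid V=v)$.

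\begin{lem}\label{lem-free}
$X$ is $b$-free over $V$ if and only if, for some nonstandard $\nu \in M$, the event $p(X|V) \geq 4^{-\nu b}$ is negligible.
\end{lem}
\begin{proof}
For standard $n \geq 1$, the pairs $(v,x)$ with $\Pr(X=x \mid V=v) \geq 4^{-nb}$ form a $b$-list. So freeness gives $\Pr(p(X|V) \geq 4^{-nb}) \leq 1/n$, and by overspill this also holds for some nonstandard $n$. Conversely, if the sections of $Q$ have size at most $2^{nb}$, then
\[\Pr((V,X) \in Q) \leq \Pr(p(X|V) \geq 4^{-\nu b})+2^{nb}4^{-\nu b}.\qedhere\]
\end{proof}

\begin{lem}\label{lem-easy}
Freeness and diffuseness are preserved when $\Omega$ is replaced by a non-negligible event, or by a product $\Omega \times 2^m$. In the second case, let $\pi$ be the new coordinate and let $\tau \colon \Omega \to 2^\ell$. If $\tau$ is diffuse, then so is the concatenation $\tau\pi$. If a variable $X$ on $\Omega$ is $b$-free over $\tau$, then it is $b$-free over $\tau\pi$.
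\end{lem}
\begin{proof}
Under both operations negligible events remain negligible. If $W \subseteq 2^{\ell+m}$ has infinitesimal measure, choose a positive infinitesimal $\eta$ such that this measure is at most $\eta^2$. The set $W'$ of strings of length $\ell$ above which $W$ has relative measure at least $\eta$ has measure at most $\eta$. Thus $\Pr(\tau\pi \in W) \leq \Pr(\tau \in W')+\eta$ is infinitesimal. Finally, $p(X|\tau\pi)=p(X|\tau)$, so the last claim follows from Lemma \ref{lem-free}.
\end{proof}

We come to the main lemma. It allows us to confine a string $\sigma$ to a small set, at almost no cost to any variable over which $\sigma$ is free. The first estimate in its proof is the second moment argument familiar from the leftover hash lemma \cite{ill}. The second shows that freeness survives too, even at scales much smaller than $b$.

\begin{lem}\label{lem-thin}
Let $\tau_1,\dots,\tau_r$ be diffuse variables on $\Omega$, with $1 \leq r \in \omega$, and let $\sigma \colon \Omega \to 2^\ell$ be $b$-free over each of them. Let $\mathcal F$ be a standard finite set of triples $(X,d,i)$ such that $X$ is $d$-free over $\tau_i$. Then there is an $M$-finite $W \subseteq 2^\ell$ of measure at most $2^{-b}$ such that the event $\Omega'=\{\sigma \in W\}$ is non-empty, every $\tau_i$ is diffuse on $\Omega'$, and $X$ is $d$-free over $\tau_i$ on $\Omega'$ for every $(X,d,i) \in \mathcal F$.
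\end{lem}
\begin{proof}
Put $\delta=4^{-b}$. Working in $M$, choose $W$ at random, including each string independently with probability $\delta$. Expectations and variances will refer to this choice, and $\Pr$ to $\Omega$. For an event $E$, put $w(E)=\delta^{-1}\Pr(E \wedge \sigma \in W)$. This is a sum of independent terms, one for each $s \in 2^\ell$, and so
\begin{equation}\label{eq-var}
\Ex\, w(E)=\Pr(E), \qquad \operatorname{Var} w(E) \leq \delta^{-1}\Pr(E)\max_s \Pr(E \wedge \sigma=s).
\end{equation}

First fix $i$. Let $v$ range over the values of $\tau_i$, and put $q_v=\Pr(\tau_i=v)$. Let $G$ be the event $p(\sigma|\tau_i)<\delta^2$; its complement is negligible by Lemma \ref{lem-free}. For $E=G \wedge (\tau_i=v)$, the maximum in \eqref{eq-var} is at most $\delta^2q_v$. So the variance is at most $\delta q_v^2$, and $\Ex\,|w(E)-\Pr(E)| \leq 2^{-b}q_v$. Therefore the quantity
\[\Delta_i=\sum_v |w(\tau_i=v)-q_v|\]
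has expectation at most $2^{-b}+2\Pr(\neg G)$, which is infinitesimal.

Next, consider $(X,d,i) \in \mathcal F$. By Lemma \ref{lem-free} there is a nonstandard $\nu$ such that, for $\varepsilon=2^{-\nu d}$, the event $H=G \wedge (p(X|\tau_i)<\varepsilon^2)$ has a negligible complement. Put $E_{v,x}=H \wedge (\tau_i=v) \wedge (X=x)$. Then $\Pr(E_{v,x}) \leq \varepsilon^2q_v$, and
\[\max_s \Pr(E_{v,x} \wedge \sigma=s) \leq \min(\varepsilon^2,\delta^2)\,q_v \leq \varepsilon\delta q_v.\]
By \eqref{eq-var} we get $\Ex\, w(E_{v,x})^2 \leq 2\varepsilon q_v\Pr(E_{v,x})$. Therefore the quantity
\[\kappa=\sum_{v,x} w(E_{v,x})^2/q_v\]
has expectation at most $2\varepsilon$. Also, $w(\neg H)$ has infinitesimal expectation.

By Markov's inequality, the measure of $W$ exceeds $2^{-b}$ with probability at most $2^{-b}$. The quantities $\Delta_i$, and $\kappa$ and $w(\neg H)$ for the triples in $\mathcal F$, are non-negative, and their number is standard. So, by Markov's inequality again, we can fix a $W$ of measure at most $2^{-b}$ for which each of them is at most a standard multiple of its expectation.

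As $\Delta_1$ is infinitesimal, $w(\Omega)$ is infinitely close to $1$. Hence $\Omega'$ is non-empty, and an event $E$ is negligible on $\Omega'$ exactly when $w(E)$ is infinitesimal. As $\Delta_i$ is infinitesimal, $\tau_i$ remains diffuse. Finally, let $(X,d,i) \in \mathcal F$, and let $Q$ have sections of size at most $2^{nd}$, with $n$ standard. By the Cauchy--Schwarz inequality,
\[w\big(H \wedge (\tau_i,X) \in Q\big)^2 \leq \kappa \sum_{(v,x) \in Q} q_v \leq \kappa\, 2^{nd}.\]
This is at most a standard multiple of $2^{(n-\nu)d}$, so it is infinitesimal. Since $w(\neg H)$ is infinitesimal as well, $X$ remains $d$-free over $\tau_i$.
\end{proof}

\section{From trees to models}\label{sec-trees}

From now on, a \emph{tree} is a non-empty subset of $\omega^{<\omega}$ closed under initial segments. Trees are standard objects, and they form a closed subspace of $2^{\omega^{<\omega}}$. Given a tree $T$, we will add to $M$ a random string $\tau_t$ for each $t \in T$. We will arrange that every other random string in the extension is almost determined by a single $\tau_t$, so that the randomness of different branches cannot be combined.

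\begin{defi}
Let $K \models \IS$ be a $\Sigma_1$-elementary extension of $M$, and let $b \in M$ be nonstandard. A string $\sigma \in K$ of length $\ell \in M$ is \emph{$b$-typical} if $K \models \sigma \notin W$ for every $M$-finite $W \subseteq 2^\ell$ of measure at most $2^{-b}$. For $X,V \in K$, we write $X \leq_b V$ if $K \models (V,X) \in Q$ for some $b$-list $Q$.
\end{defi}

\begin{thm}\label{thm-model}
For every tree $T$ there are a countable model $K_T$ and strings $\tau_t \in K_T$, for $t \in T$, with the following properties. Here $b$ ranges over the nonstandard elements of $M$, and $D_b(X)=\{t \in T : X \leq_b \tau_t\}$.
\begin{enumerate}
\item\label{k1} $K_T$ is a cofinal $\Sigma_1$-elementary extension of $M$ which satisfies all true $\Pi_3$-sentences.
\item\label{k2} If $t \subseteq u$, then $\tau_t \subseteq \tau_u$. The length $\ell_t$ of $\tau_t$ is in $M$, and for each $m \in M$ only finitely many $t$ have $\ell_t \leq m$.
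\item\label{k3} Every $\tau_t$ is $b$-typical.
\item\label{k4} For every $X \in K_T$ there is a finite $F \subseteq D_b(X)$ such that every member of $D_b(X)$ extends a member of $F$.
\item\label{k5} If $\sigma$ is $b$-typical, then $D_b(\sigma) \neq \emptyset$.
\item\label{k6} The models $K_T$ can be given the universe $\omega$ in such a way that the truth value of any $\Delta_0$-formula at any tuple is a continuous function of $T$.
\end{enumerate}
\end{thm}
\begin{proof}
We build spaces $\Omega_0,\Omega_1,\dots$, where $\Omega_{s+1}$ is either a subset of $\Omega_s$ or a product $\Omega_s \times 2^m$. Variables and events on $\Omega_s$ are also regarded as variables and events on the later spaces. At each stage, the variables $\tau_t$ have been created for $t$ in a finite subtree of $T$, and finitely many statements of the form `$X$ is $d$-free over $\tau_t$' have been \emph{recorded}. We ensure that, on the current space, all created $\tau_t$ are diffuse and all recorded statements are true. Initially, $\Omega_0$ has one point and $\tau_\emptyset$ is the empty string.

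There is a task for each non-empty $t \in \omega^{<\omega}$, for each pair $(s,E) \in \omega \times M$, and for each triple $(s,X,b) \in \omega \times M \times M$ with $b$ nonstandard. List these tasks in order type $\omega$, independently of $T$, such that each node comes after its parent and each task involving $s$ comes after stage $s$. Fix also an enumeration of $M$, and always make the first possible choice in this enumeration. At each stage we carry out the next task as follows; if it does not have one of these forms, we do nothing.

\begin{enumerate}[(i)]
\item \emph{A node $t \in T$, with parent $u$.} Choose $\ell_t>\ell_u$ above the first $s$ elements in the enumeration of $M$, where $s$ is the current stage. Multiply the space by $2^{\ell_t-\ell_u}$, and let $\tau_t$ be $\tau_u$ followed by the new coordinate. For each recorded statement `$X$ is $d$-free over $\tau_u$', also record `$X$ is $d$-free over $\tau_t$'.
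\item \emph{A pair $(s,E)$, where $E$ is an event on $\Omega_s$.} Restrict the current space to $E$ if $E$ is not negligible on it, and to the complement of $E$ otherwise.
\item \emph{A triple $(s,X,b)$, where $X$ is a variable on $\Omega_s$.} Go through the created nodes $t$ in a fixed order. If $X$ is $b$-free over $\tau_t$, record this. Otherwise, restrict the space to a non-negligible event $(\tau_t,X) \in Q$, where $Q$ is a $b$-list. If the first case applied to every created node, and $X$ takes its values in $2^\ell$ for some $\ell$, then finish by restricting the space to the event $X \in W$ given by Lemma \ref{lem-thin}, applied to all created $\tau_t$ and all recorded statements.
\end{enumerate}
By Lemmas \ref{lem-easy} and \ref{lem-thin}, each step preserves our requirements.

Say that a property of variables holds \emph{eventually} if it holds in $M$ at every point of $\Omega_s$, for all large $s$. By (ii), for every event either it or its complement holds eventually. Let $K_T$ be the set of all variables modulo eventual equality, with the pointwise operations and the eventual order. Identify $M$ with the constant variables. Every variable is bounded, so $M$ is cofinal in $K_T$.

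We claim that a $\Sigma_1$- or $\Pi_1$-formula holds of given variables in $K_T$ if and only if it holds eventually. For $\Delta_0$-formulas this is the usual induction in the proof of \L o\'s's theorem, using least witnesses. For $\Sigma_1$-formulas it follows because, by $\Sigma_1$-collection in $M$, pointwise witnesses can be gathered into a variable. The points at which a $\Sigma_1$-formula holds form an event, by $\IS$, so the claim for $\Pi_1$-formulas follows by negation.

In particular, the extension is $\Sigma_1$-elementary. Suppose that $\forall x \exists y\, \theta(x,y)$ is true, with $\theta \in \Pi_1$, and let $X$ be a variable. In $N$ there is a finite function $Y$ such that $\theta(X,Y)$ holds at every point. This is a $\Sigma_2$-statement about $X$, so there is such a $Y$ in $M$, and then $K_T \models \theta(X,Y)$. This proves \eqref{k1}.

Property \eqref{k2} is immediate from (i). Property \eqref{k3} holds because $\tau_t$ is diffuse at every stage after its creation.

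For \eqref{k4}, consider a stage at which (iii) is carried out for $X$ and $b$. Let $F$ be the set of created nodes for which the second case applied. Then $F \subseteq D_b(X)$. Suppose that $t \in T$ extends no member of $F$, and let $u$ be its longest initial segment created by that stage. Then `$X$ is $b$-free over $\tau_u$' was recorded, and by (i) this record is passed on to $t$. So $X$ is $b$-free over $\tau_t$ at all sufficiently late stages, and $t \notin D_b(X)$.

For \eqref{k5}, represent $\sigma$ by a variable with values in $2^\ell$, and consider the same stage. If $D_b(\sigma)$ is empty, then so is $F$. In that case we applied Lemma \ref{lem-thin}, so $\sigma$ is not $b$-typical.

Finally, let a pair $(s,X) \in \omega \times M$ name the class of $X$ if $X$ is a variable on $\Omega_s$, and name $0$ otherwise. The truth value of a $\Delta_0$-formula at a tuple of names is settled at some finite stage, and the construction up to that stage uses only finitely many bits of $T$. So this truth value is locally constant in $T$. This applies in particular to equality. Numbering the elements of $K_T$ in the order in which they first occur in a fixed list of all names therefore gives \eqref{k6}.
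\end{proof}

\section{From models to trees}\label{sec-back}

We now show that the number of requests which can be answered in $K_T$ is determined by the rank of $T$. First we relate typical strings to incompressible ones. This is where the choice of $M$ is used.

\begin{lem}\label{lem-typ}
The following hold in $K_T$.
\begin{enumerate}
\item If $\sigma$ is $b$-typical and $|\sigma| \leq n \in M$, then $\sigma$ has a $b$-incompressible extension of length $n$. In particular, $\sigma$ is $b$-incompressible.
\item For every $a \in K_T$ there is a nonstandard $b \in M$ such that, if $\sigma$ has its length in $M$ and is not $b$-typical, then the lengths of the $a$-incompressible extensions of $\sigma$ are bounded.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), work first in $M$. Let $V$ be the set of strings of length $n$ which are not $b$-incompressible, and let $W$ be the set of strings of length $|\sigma|$ all of whose extensions of length $n$ are in $V$. Both are $M$-finite sets of measure less than $2^{-b}$. By $\Sigma_1$-elementarity it is also true in $K_T$ that every string of length $|\sigma|$ outside $W$ has an extension in $2^n \setminus V$, and that every member of $2^n \setminus V$ is $b$-incompressible. Since $\sigma \notin W$, we are done.

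For (2), take $j \in M$ with $j>a+2e$ and put $b=2j$. Suppose that $\sigma \in W$, where $W$ is $M$-finite and of measure at most $4^{-j}$. By Lemma \ref{lem-limit} and $\Sigma_1$-elementarity, there is a primitive recursive $f$ with $f(e,n)=W$ for all large $n \in K_T$. Let $S_{i,n}$ be the set of strings of length $n$ which extend a member of $f(e,n)$, if this set has measure at most $4^{-i}$, and let it be empty otherwise. This is a cover, computed from $e$ by a standard program. For all large $n$, the set $S_{j,n}$ contains every extension of $\sigma$ of length $n$. The constant $c$ of Lemma \ref{lem-cover} is standard, so $j>a+e+c$, and none of these extensions is $a$-incompressible.
\end{proof}

\begin{lem}\label{lem-d}
Let $\rho \subseteq \sigma$ be strings of $K_T$ with lengths in $M$. Then $D_b(\sigma) \subseteq D_b(\rho)$. If $\sigma$ is $b$-typical and $|\sigma| \geq \ell_t+b^2$, then $t \notin D_b(\sigma)$.
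\end{lem}
\begin{proof}
Suppose that $(\tau_t,\sigma) \in Q$, where the sections of $Q$ have size at most $2^{nb}$ with $n$ standard. Truncating the second coordinates to length $|\rho|$ gives a $b$-list containing $(\tau_t,\rho)$. Also, $\sigma$ belongs to an $M$-finite set of size at most $2^{\ell_t+nb}$. If $|\sigma| \geq \ell_t+b^2$, this size is at most $2^{|\sigma|-b}$.
\end{proof}

\begin{defi}
Let $T'$ be the set of $t \in T$ which have infinitely many extensions in $T$. Put $T^{(0)}=T$ and $T^{(k+1)}=(T^{(k)})'$.
\end{defi}

This is a form of the Cantor--Bendixson derivative. Each $T^{(k)}$ is either a tree or empty.

\begin{thm}\label{thm-rank}
For every $k \in \omega$, $K_T$ satisfies $\INC_{k+1}$ if and only if $T^{(k)} \neq \emptyset$.
\end{thm}
\begin{proof}
Suppose that $T^{(k)} \neq \emptyset$, and let $t_0$ be its root. We play with the constant $e$. In round $i \leq k$, the node $t_{i-1} \in T^{(k-i+1)}$ has infinitely many extensions in $T^{(k-i)}$. By Theorem \ref{thm-model}\eqref{k2} and the cofinality of $M$, one of them, $t_i$, satisfies $\ell_{t_i} \geq n_i$. We answer $\tau_{t_i}$, which is $e$-typical and hence $e$-incompressible. In round $k+1$ we answer with a sufficiently long $e$-incompressible extension of $\tau_{t_k}$, which exists by Lemma \ref{lem-typ}(1).

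Conversely, suppose that $T^{(k)}=\emptyset$. Given $a \in K_T$, take $b$ as in Lemma \ref{lem-typ}(2). We make requests $n_1 \leq n_2 \leq \dots$ in $M$ which cannot all be answered. Let $\rho_0$ be the empty string, and let $\rho_i=\sigma_i \res n_i$, where $\sigma_i$ is the answer in round $i$. If some $\rho_i$ with $i \leq k$ is not $b$-typical, then a sufficiently large request in round $i+1$ has no answer. Until this happens, we ensure that
\[D_b(\rho_i) \cap T^{(k-i)}=\emptyset.\]

This is true for $i=0$. Suppose that it is true for some $i<k$, and take a finite $F \subseteq D_b(\rho_i)$ as in Theorem \ref{thm-model}\eqref{k4}. No member of $F$ is in $T^{(k-i)}$, so each of them has only finitely many extensions in $T^{(k-i-1)}$. Hence $D_b(\rho_i) \cap T^{(k-i-1)}$ is finite. Choose $n_{i+1} \geq n_i$ with $n_{i+1} \geq \ell_t+b^2$ for every $t$ in this finite set. If $\rho_{i+1}$ is $b$-typical, Lemma \ref{lem-d} gives the displayed equation for $i+1$.

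Thus, if $\rho_0,\dots,\rho_k$ were all $b$-typical, then $D_b(\rho_k)$ would be empty. This contradicts Theorem \ref{thm-model}\eqref{k5}.
\end{proof}

\begin{thm}\label{thm-path}
$K_T$ can be expanded to a model of $\RCA+\RAN$ if and only if $T$ has an infinite path.
\end{thm}
\begin{proof}
We use Theorem \ref{thm-chain}, with $A$ empty. The strings $\tau_t$ along an infinite path form an incompressible chain, by Theorem \ref{thm-model} and Lemma \ref{lem-typ}(1).

Conversely, let $Y$ be the union of an incompressible chain with constant $a$, and take $b$ as in Lemma \ref{lem-typ}(2). Then $Y \res n$ is $b$-typical for every $n \in M$. So the sets $D_n=D_b(Y \res n)$ are non-empty. By Lemma \ref{lem-d} they decrease with $n$, and no node belongs to all of them.

Call $t$ \emph{alive} if every $D_n$ contains an extension of $t$. The root is alive. If $t$ is alive, choose $n$ such that neither $t$ nor any of its initial segments is in $D_n$. By Theorem \ref{thm-model}\eqref{k4}, the extensions of $t$ in $D_n$ lie above finitely many children of $t$. As the sets $D_n$ decrease, one of these children is alive. Repeating this gives an infinite path.
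\end{proof}

\section{Strictness and quantifier complexity}

To rule out axiomatisations of bounded complexity, we compare quantifier complexity with Borel complexity. For this method in general, see Andrews, Gonzalez, Lempp, Rossegger and Zhu \cite{aglrz}. The lemma we need is a variant of classical facts about the Cantor--Bendixson derivative (cf.\ Cenzer and Mauldin \cite{cenzer-mauldin}), and we include a proof.

\begin{lem}\label{lem-borel}
The set $\mathcal J$ of trees $T$ with $T^{(k)} \neq \emptyset$ for all $k \in \omega$ is not $\boldsymbol{\Pi}^0_n$ for any $n \in \omega$.
\end{lem}
\begin{proof}
We first show how to pass uniformly from a tree $S$ computable in the jump of an oracle $y$ to a $y$-computable tree $T$, such that $T \in \mathcal J$ if and only if $S \in \mathcal J$.

By the limit lemma, $S$ has a $y$-computable approximation. For $t \in S$, let $w(t)$ be the least stage from which this approximation always contains $t$. Let $S^*$ consist of the sequences
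\[\big(\langle t(0),w(t \res 1) \rangle,\dots,\langle t(l-1),w(t \res l) \rangle\big),\]
where $t \in S$ and $l=|t|$. Then $S^*$ is a tree isomorphic to $S$, and its complement is computably enumerable in $y$. For $u \in \omega^{<\omega}$, let $\|u\|$ be the sum of its length and its entries. Put $u$ into $T$ if no initial segment of $u$, including $u$ itself, is enumerated into the complement of $S^*$ within $\|u\|$ steps. This is a $y$-computable tree containing $S^*$, in which every node outside $S^*$ has only finitely many extensions. So $T' \subseteq S^* \subseteq T$. Since the derivative is monotone, $T$ is as required.

Now let $B \subseteq 2^\omega$ be arithmetical. Put $S_x=\omega^{<\omega}$ if $x \in B$, and $S_x=\{\emptyset\}$ otherwise. For some $m$, these trees are uniformly computable in the $m$th jump of $x$. Applying the above $m$ times gives a continuous map $x \mapsto T_x$ such that $x \in B$ if and only if $T_x \in \mathcal J$. For every $n$, some arithmetical set is not $\boldsymbol{\Pi}^0_n$, so the lemma follows.
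\end{proof}

Our second main result is now a matter of combining the pieces.

\begin{thm}\label{thm-main-2}
Let $\Theta$ be the set of true $\Pi_3$-sentences, which implies $\IS$.
\begin{enumerate}
\item For every $k \geq 1$, $\Theta+\INC_k$ does not prove $\INC_{k+1}$.
\item For every $n$, no set of $\Pi_n$-sentences is equivalent over $\Theta$ to the first-order part of $\RAN$. In particular, this first-order part has neither a finite axiomatisation nor one of bounded quantifier complexity.
\item The set of models of $\IS$ with universe $\omega$ which can be expanded to a model of $\RCA+\RAN$ is $\boldsymbol{\Sigma}^1_1$-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that every $K_T$ satisfies $\Theta$. For (1), let $T$ consist of all sequences of length less than $k$. Then $T^{(k-1)} \neq \emptyset$ and $T^{(k)}=\emptyset$, so by Theorem \ref{thm-rank} the model $K_T$ satisfies $\INC_k$ but not $\INC_{k+1}$.

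For (2), suppose that $\Gamma$ is such a set of $\Pi_n$-sentences, where we may assume $n \geq 1$. By Theorems \ref{thm-main-1} and \ref{thm-rank}, $K_T \models \Gamma$ if and only if $T \in \mathcal J$. By Theorem \ref{thm-model}\eqref{k6}, for each $\gamma \in \Gamma$ the set of $T$ with $K_T \models \gamma$ is $\boldsymbol{\Pi}^0_n$. So $\mathcal J$ is a countable intersection of $\boldsymbol{\Pi}^0_n$-sets, and hence is $\boldsymbol{\Pi}^0_n$ itself. This contradicts Lemma \ref{lem-borel}.

For (3), the set is $\boldsymbol{\Sigma}^1_1$ by Theorem \ref{thm-chain}. By Theorem \ref{thm-path}, the continuous map $T \mapsto K_T$ reduces the $\boldsymbol{\Sigma}^1_1$-complete set of ill-founded trees to it.
\end{proof}

\end{document}
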